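# Short Proofs of the Solution Theorems for Unrestricted Generalized Variational Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Westerhout and Nguyen that characterizes the finite solutions of generalized variational inference with an $f$-divergence penalty. The theorem is proved in full, for any real measurable loss and for convex generators that need not be strictly convex, differentiable, or lower semicontinuous at zero. Necessity rests on two operations: mixing two functions so that their mass becomes one, and overwriting the optimal density by a constant on a set. It uses no derivatives, small perturbations, convex conjugates, or measurable selections. The same proof covers separable Bregman divergences. A linearization then gives shorter proofs of the two Rényi theorems, with no minimizing sequences.

## 1 Introduction

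Let $P$ be a prior on a space $\mathcal Z$, let $\ell$ be a loss, and let $\mathsf D$ be a divergence with weight $\alpha>0$. Unrestricted generalized variational inference (GVI) is the problem

$$
\underset{Q\in\mathcal P(\mathcal Z)}{\operatorname{arg\,min}}\left\{\int\ell\,dQ+\alpha\,\mathsf D(Q\Vert P)\right\},\tag{1}
$$

in which every probability measure on $\mathcal Z$ competes. The Kullback–Leibler penalty leads to the Gibbs posterior (Bissiri et al., 2016), and Knoblauch et al. (2022) proposed other penalties. Solutions for $f$-divergences were obtained under restrictions on the loss or the generator by Alquier (2021) and Daunas et al. (2026), among others.

Westerhout and Nguyen (2026), cited below as WN, removed those restrictions. Their main result says that a density with finite expected loss and finite $f$-divergence solves (1) exactly when it minimizes a scalar Lagrangian at almost every point. They prove companion theorems for separable Bregman and Rényi divergences.

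This paper simplifies the proofs. The substantial part of the main theorem is necessity, where one must produce a single multiplier that works at almost every point. WN obtain it from the one-sided slopes of the integrand, using small transfers of mass between carefully chosen sets. We choose the multiplier first, by comparing functions of mass below and above one. Competitors then need be neither normalized nor close to the optimizer. We can therefore overwrite the optimizer by a constant $t$ on the set where $t$ does better, which shows that this set is null.

Section 2 fixes the setting. Section 3 states the $f$-divergence and Bregman theorems and compares their proof with earlier arguments. Section 4 does the same for Rényi divergences, and Section 5 discusses scope. The proofs are in Sections S1–S5 of the Supplementary Material below. Section S1 is the complete proof of the main theorem.

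## 2 Exact solutions

This section sets out the conventions under which (1) is solved. They agree with those of WN, and the four theorems keep their numbers from that paper.

**Standing assumptions.** The space $\mathcal Z$ is an arbitrary measurable space, and $\ell:\mathcal Z\to\mathbb R$ is measurable. Infinite divergence gives objective $+\infty$. Measures whose expected loss is undefined do not compete. Finite divergence with expected loss $-\infty$ gives objective $-\infty$. A *finite solution* is a minimizer $Q$ of (1) with $\int|\ell|\,dQ<\infty$ and $\mathsf D(Q\Vert P)<\infty$; WN call this finite attainment.

**Base measures and densities.** Densities are taken with respect to $P$ for $f$-divergences and Rényi divergences. For Bregman divergences they are taken with respect to a $\sigma$-finite measure $\mu\gg P$. A measure without a density has infinite divergence. We identify a measure with its density, and we identify densities that agree almost everywhere (a.e.).

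**Notation.** Put $a_+=\max\{a,0\}$, $\ell^\pm=(\pm\ell)_+$, and $\ell_\star=\operatorname{ess\,inf}_P\ell$. For a convex function $\varphi$ on $[0,\infty)$, let

$$
S_\varphi(y)=\operatorname*{arg\,min}_{t\ge0}\{\varphi(t)-yt\}.
$$

## 3 General theory for $f$-divergences and Bregman divergences

This section states the main theorem and its Bregman counterpart. One argument proves both.

### 3.1 $f$-divergences

Fix a convex $f:[0,\infty)\to(-\infty,\infty]$ that is finite at every positive point and vanishes at $1$. For $u=dQ/dP$, put $\mathsf D_f(Q\Vert P)=\int f(u)\,dP$.

**Theorem 1 ($f$-divergence solution; WN).** *Take $\mathsf D=\mathsf D_f$. A measurable $u:\mathcal Z\to[0,\infty)$ is the density of a finite solution of (1) exactly when there is $\lambda\in\mathbb R$ such that*

$$
u(z)\in S_f\!\left(-\frac{\ell(z)+\lambda}{\alpha}\right)\quad P\text{-a.e.},\tag{2}
$$

$$
\int u\,dP=1,\qquad\int|\ell|u\,dP<\infty,\qquad\int f(u)\,dP<\infty.\tag{3}
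$$

*When some probability measure $Q_0$ has $\int|\ell|\,dQ_0<\infty$ and finite divergence, the last two requirements in (3) can be exchanged for $\int\ell^-u\,dP<\infty$. Strict convexity of $f$ makes the solution unique. Differentiability of $f$ on $(0,\infty)$ makes $\lambda$ unique.*

Section S1 gives the proof.

**Relation to existing results.** WN derive necessity from their Proposition S1. They form the measurable left and right slopes of the integrand at $u(z)$, and show by contradiction that the essential supremum of the first is at most the essential infimum of the second. This requires two sets of positive measure, a step size valid on both, and further restrictions of the sets to bound the integrand along segments. Only then can a small mass be transferred. Section S1 needs none of these constructions. Its arguments for sufficiency, finiteness, and uniqueness integrate the pointwise inequality, as those of WN do. For sufficiency, see also Zălinescu (2017).

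The ideas behind our two steps are classical. Choosing a multiplier by relaxing the constraint is the standard argument of convex programming (Luenberger, 1969). Modifying a function on a set is the decomposability idea of Rockafellar (1968). Pointwise multiplier rules under integral constraints go back to Aumann and Perles (1965) and Wagner and Stone (1974); see also Bourass and Giner (2001).

The closest general treatment is that of Csiszár and Matúš (2012). They assume strictly convex, lower semicontinuous integrands, and compute the conjugate of the value function by interchanging minimization and integration. For (1), overwriting by constants replaces that machinery. It supplies the constraint qualification, and it also gives the passage from integrals to points. No interchange or selection theorem is needed, and neither assumption on the integrand arises.

### 3.2 Separable Bregman divergences

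Let $p=dP/d\mu$. Fix a convex $\psi:[0,\infty)\to(-\infty,\infty]$ that is finite at every positive point, and a real measurable function $s$ with $s\in\partial\psi(p)$ $\mu$-a.e. For $q=dQ/d\mu$, put

$$
\mathsf D_\psi(Q\Vert P)=\int B(\cdot,q)\,d\mu,\qquad B(z,t)=\psi(t)-\psi(p(z))-s(z)(t-p(z))\ge0.
$$

**Theorem 2 (Separable Bregman solution; WN).** *Take $\mathsf D=\mathsf D_\psi$. A measurable $q:\mathcal Z\to[0,\infty)$ is the density of a finite solution of (1) exactly when there is $\lambda\in\mathbb R$ such that*

$$
q(z)\in S_\psi\!\left(s(z)-\frac{\ell(z)+\lambda}{\alpha}\right)\quad\mu\text{-a.e.},\tag{4}
$$

$$
\int q\,d\mu=1,\qquad\int|\ell|q\,d\mu<\infty,\qquad\int B(\cdot,q)\,d\mu<\infty.\tag{5}
$$

*When some probability measure $Q_0$ has $\int|\ell|\,dQ_0<\infty$ and finite divergence, the last two requirements in (5) can be exchanged for $\int\ell^-q\,d\mu<\infty$. Strict convexity of $\psi$ makes the solution unique. Differentiability of $\psi$ on $(0,\infty)$ makes $\lambda$ unique.*

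Section S2 checks that the proof of Theorem 1 applies.

## 4 Rényi divergences

This section connects the Rényi problems to Theorem 1. For $r>0$, $r\ne1$, and $u=dQ/dP$, write

$$
N(u)=\int u^r\,dP,\qquad \mathsf D^{(r)}_{\mathrm R}(Q\Vert P)=\frac{\log N(u)}{r-1},\qquad f_r(t)=\frac{t^r-1}{r-1},\qquad c=\frac{\alpha r}{|r-1|}.
$$

**Proposition 3 (Linearization).** *If a density $u$ is a finite solution for $\mathsf D^{(r)}_{\mathrm R}$ with weight $\alpha$, then it is a finite solution for $\mathsf D_{f_r}$ with weight $\alpha/N(u)$. For $0<r<1$ the converse holds, and $u$ is then the only Rényi solution.*

Section S3 gives the proof. Reducing a nonseparable problem to a separable one through its differential is a known device; see Stromquist and Stone (1981).

### 4.1 Orders greater than one

Let $r>1$ and $h=r/(r-1)$, so that $c=\alpha h$. Define

$$
A_j(\lambda)=\int(\lambda-\ell)_+^j\,dP,\qquad\Phi_r(\lambda)=\lambda-\alpha\log A_h(\lambda)\quad(\lambda>\ell_\star),
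$$

$$
F(\lambda)=e^{-\lambda/\alpha}A_h(\lambda),\qquad T=\limsup_{\lambda\to-\infty}F(\lambda).
$$

**Theorem 4 (Rényi solution for $r>1$; WN).** *A finite solution exists exactly when*

$$
T<\infty\quad\text{and}\quad F(b)\ge T\ \text{ for some }b>\ell_\star.\tag{6}
$$

*Under (6), $\Phi_r$ is a real-valued $C^1$ function on $(\ell_\star,\infty)$ and has a global minimizer. The finite solutions are precisely the densities*

$$
u_\lambda=\frac{(\lambda-\ell)_+^{h-1}}{A_{h-1}(\lambda)}
$$

*with $\lambda$ a global minimizer of $\Phi_r$. Each such $\lambda$ is stationary, which means that $A_h(\lambda)/A_{h-1}(\lambda)=c$.*

The proof, in Section S4, keeps the Hölder estimate and the final compactness argument of WN. Proposition 3 replaces their construction of densities with objective tending to $-\infty$.

### 4.2 Orders between zero and one

Let $0<r<1$ and $k=r/(1-r)$. If $\ell_\star>-\infty$, put $C_j(\tau)=\int(\ell-\tau)^{-j}\,dP$ for $\tau\le\ell_\star$ and $j>0$, reading $0^{-j}$ as $\infty$. Let $R=C_k/C_{k+1}$ wherever $C_{k+1}$ is finite, and let $\rho_r=\lim_{\tau\uparrow\ell_\star}R(\tau)$. The proof shows that this limit exists in $[0,\infty)$.

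**Theorem 5 (Rényi solution for $0<r<1$; WN).** *A finite solution exists exactly when $\ell_\star>-\infty$ and $c\ge\rho_r$. It is then unique, and its density is*

$$
w_\tau=\frac{(\ell-\tau)^{-(k+1)}}{C_{k+1}(\tau)}.
$$

*For $c>\rho_r$, the scalar $\tau$ is the only root of $R(\tau)=c$, and $\tau<\ell_\star$. For $c=\rho_r$, we have $\tau=\ell_\star$, $C_{k+1}(\ell_\star)<\infty$, and $P(\ell=\ell_\star)=0$.*

Section S5 gives the proof. WN establish non-attainment by constructing two minimizing sequences, one for $\ell_\star=-\infty$ and one for $c<\rho_r$. Here both cases follow from the necessary condition (2). The computation showing that $R$ decreases is theirs.

## 5 Discussion

The four solution theorems of WN are recovered under their original hypotheses. We do not revisit their calculations for particular generators, their sufficient conditions for normalization, or their formulas for unattained infima. Their minimizing sequences also serve to establish those formulas.

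The equivalence in Theorem 1 extends to convex generators that are finite only near $1$, such as those imposing bounds on $dQ/dP$. In Section S1, take the constants $t$ from the interior of the domain of $f$. The mass change $tP(E_n)-\int_{E_n}u\,dP$ tends to $t-1$, so it still takes both signs. Each finite endpoint of the domain is then handled in the same way as $t=0$.

**AI Use Statement.** This paper was written by Claude, an AI system.

# Supplementary Material

## S1 Proof of Theorem 1

All integrals are against $P$. Put $H(z,t)=\ell(z)t+\alpha f(t)$. Besides convexity of $H(z,\cdot)$ and its finiteness on $(0,\infty)$, we use two facts.

- **(a)** If $v\ge0$ is integrable, then $f(v)$ has an integrable lower bound. This holds because $f$ has an affine minorant.
- **(b)** There are sets $E_n\uparrow\mathcal Z$ of finite measure over which $\ell$ and $f(t)$ are integrable for every constant $t>0$. Take $E_n=\{|\ell|\le n\}$.

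Let $\mathcal C$ be the set of measurable $v\ge0$, **of any mass**, for which $v$, $\ell v$, and $f(v)$ are integrable. By (a) and convexity, $\mathcal C$ is convex and $J(v)=\int\ell v+\alpha\int f(v)$ is a real convex function on it. By (b), a member of $\mathcal C$ stays in $\mathcal C$ when it is overwritten by a constant $t>0$ on a measurable subset of some $E_n$.

Given $\lambda\in\mathbb R$ and $u$ with $f(u)<\infty$ a.e., define

$$
\Gamma(z,t)=H(z,t)-H(z,u(z))+\lambda\,(t-u(z)).
$$

Condition (2), which itself forces $f(u)<\infty$ a.e., says that

$$
\text{for a.e. }z,\qquad\Gamma(z,t)\ge0\quad\text{for all }t\ge0.\tag{S1}
$$

**Necessity.** Let $u$ minimize $J$ over the members of $\mathcal C$ with mass one, as every finite solution does. Then (3) holds. For $v\in\mathcal C$, put $m(v)=\int v-1$ and $\Delta(v)=J(v)-J(u)$.

*Step 1: mix.* Choose $n$ with $\int_{E_n}u>0$. Overwriting $u$ by $t$ on $E_n$ gives $m=tP(E_n)-\int_{E_n}u$, so $m$ takes both signs on $\mathcal C$.

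If $m(v)<0<m(w)$, the mixture of $v$ and $w$ with weights proportional to $m(w)$ and $-m(v)$ has mass one. Optimality of $u$ and convexity of $J$ give $m(w)\Delta(v)-m(v)\Delta(w)\ge0$, that is,

$$
\frac{\Delta(v)}{m(v)}\le\frac{\Delta(w)}{m(w)}.
$$

Choose a real number $-\lambda$ between the supremum of the left side and the infimum of the right side. Since also $\Delta\ge0$ when $m=0$,

$$
\int\Gamma(\cdot,v)=\Delta(v)+\lambda m(v)\ge0\qquad\text{for every }v\in\mathcal C.\tag{S2}
$$

*Step 2: overwrite.* Fix $t>0$ and $n$, and overwrite $u$ by $t$ on $A=E_n\cap\{\Gamma(\cdot,t)<0\}$. Then (S2) reads $\int_A\Gamma(\cdot,t)\ge0$, so $A$ is null.

Thus, for a.e. $z$, we have $\Gamma(z,t)\ge0$ for all rational $t>0$. The convex function $\Gamma(z,\cdot)$ is continuous on $(0,\infty)$, so this holds for all $t>0$. Letting $t\downarrow0$ in $0\le\Gamma(z,t)\le(1-t)\Gamma(z,0)+t\,\Gamma(z,1)$ covers $t=0$. This proves (S1).

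**Sufficiency.** Assume (2) and (3), and let $v$ be any probability density with finite divergence. The function $\Gamma(\cdot,v)$ is nonnegative and differs from $\ell v$ by an integrable function. Hence $\int\ell v$ exists in $(-\infty,\infty]$, and

$$
J(v)-J(u)=\int\Gamma(\cdot,v)\ge0.\tag{S3}
$$

**The single finiteness condition.** Suppose $u$ satisfies (2), has mass one, and has $\int\ell^-u<\infty$. Evaluating (S1) at $v=dQ_0/dP\in\mathcal C$ gives

$$
\ell^+u+\alpha f(u)\le\ell^-u+H(\cdot,v)+\lambda(v-u).
$$

The right side is integrable. By (a), both terms on the left are therefore integrable, which gives (3). Conversely, (3) implies $\int\ell^-u<\infty$.

**Uniqueness.** Let $(u,\lambda)$ and $(v,\lambda')$ both satisfy (2) and (3). Then $J(v)=J(u)$, so (S3) gives $\Gamma(\cdot,v)=0$ a.e. Thus $u(z)$ and $v(z)$ both minimize $H(z,t)+\lambda t$ for a.e. $z$, and strict convexity forces $u=v$.

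If $f$ is differentiable on $(0,\infty)$, pick $z$ outside the null sets with $v(z)>0$. Then $v(z)$ is an interior minimizer of both $H(z,t)+\lambda t$ and $H(z,t)+\lambda't$. Hence $\lambda=-\partial_tH(z,v(z))=\lambda'$. ∎

## S2 Proof of Theorem 2

Discard a null set so that $s\in\partial\psi(p)$ everywhere; in particular, $p$ and $\psi(p)$ are finite. In Section S1, replace $P$ by $\mu$ and $f(t)$ by $B(z,t)$.

The function $B(z,\cdot)$ differs from $\psi$ by an affine function, so it has the same finiteness, convexity, and differentiability properties. Fact (a) holds because $B\ge0$. For (b), choose $Z_n\uparrow\mathcal Z$ with $\mu(Z_n)<\infty$ and take

$$
E_n=Z_n\cap\{|\ell|+|s|+p+|\psi(p)|\le n\}.
$$

Finally, up to a term free of $t$,

$$
H(z,t)+\lambda t=\alpha\left\{\psi(t)-\left(s(z)-\frac{\ell(z)+\lambda}{\alpha}\right)t\right\}.
$$

So (S1) is now condition (4), and every step of Section S1 applies. ∎

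## S3 Proof of Proposition 3

For a density $v$, write $L(v)=\int\ell v\,dP$ and $D(v)=\int f_r(v)\,dP$. The two divergences are finite for the same densities, and the Rényi objective is

$$
J_r=L+\alpha\,g(D),\qquad g(x)=\frac{\log(1+(r-1)x)}{r-1}.
$$

The function $g$ is smooth and increasing on its domain, with $g'(D(u))=1/N(u)$. Put $\beta=\alpha/N(u)$.

Let $u$ be a finite Rényi solution, and let $v$ be a density with both terms finite. Since $D$ is convex, for $0\le\varepsilon\le1$ we have

$$
J_r(u)\le J_r(u+\varepsilon(v-u))\le L(u)+\varepsilon\{L(v)-L(u)\}+\alpha\,g\big(D(u)+\varepsilon\{D(v)-D(u)\}\big).
$$

Equality holds at $\varepsilon=0$, so the last expression has nonnegative derivative there:

$$
L(v)-L(u)+\beta\{D(v)-D(u)\}\ge0.\tag{S4}
$$

This is the hypothesis of the necessity argument in Section S1, with generator $f_r$ and weight $\beta$. Hence (2) and (3) hold for that problem, and $u$ is a finite solution of it.

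Conversely, let $r<1$ and let $u$ be a finite solution of that problem. Then (S4) holds for every competing density $v$. It is strict for $v\ne u$, because $f_r$ is strictly convex. Since $g$ is now convex, $J_r(v)-J_r(u)$ is at least the left side of (S4). Thus $u$ is the only Rényi solution. ∎

For use below, we write out (2) for $f_r$ and $\beta$, changing the sign of the multiplier. For some real $\lambda$ or $\tau$, almost everywhere,

$$
c\,u^{r-1}/N(u)=(\lambda-\ell)_+\qquad(r>1),\tag{S5}
$$

$$
u>0\quad\text{and}\quad c\,u^{r-1}/N(u)=\ell-\tau\qquad(r<1).\tag{S6}
$$

## S4 Proof of Theorem 4

**Finite moments.** If a finite solution exists, raising (S5) to the power $h$ shows that $A_h$ is finite at some point. The same is true if $T<\infty$. We may therefore assume this, since otherwise both sides of the asserted equivalence fail.

Because $(\lambda'-\ell)_+\le(\lambda-\ell)_++|\lambda'-\lambda|$, the function $A_h$ is then finite everywhere and is $O(\lambda^h)$ as $\lambda\to\infty$. In particular, $\ell^-\in L^h(P)$. Dominated convergence shows that $A_h'=hA_{h-1}$ and that this derivative is continuous. Both moments are positive exactly on $(\ell_\star,\infty)$. So $\Phi_r$ is $C^1$ there, with

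$$
\Phi_r'=1-c\,A_{h-1}/A_h.
$$

This gives the stationarity equation.

**Minimizing in two orders.** Let $\mathcal D$ be the set of densities $v\in L^r(P)$ with $\ell v$ integrable. By Hölder's inequality, $\ell^-v$ is integrable for every $v\in L^r(P)$. Hence densities outside $\mathcal D$ have objective $+\infty$. For $\lambda>\ell_\star$ we have $u_\lambda\in\mathcal D$ and $L(u_\lambda)<\lambda$, since $(h-1)r=h$ and $u_\lambda$ vanishes on $\{\ell\ge\lambda\}$.

For $v\in\mathcal D$ and $\lambda>L(v)$, which implies $\lambda>\ell_\star$, define

$$
G(v,\lambda)=\lambda-c\log(\lambda-L(v))+c\log\|v\|_r.
$$

For fixed $v$, the minimum is attained at $\lambda=L(v)+c$ and equals $J_r(v)+c-c\log c$. For fixed $\lambda>\ell_\star$, Hölder's inequality gives

$$
\lambda-L(v)\le\int(\lambda-\ell)_+\,v\,dP\le A_h(\lambda)^{1/h}\|v\|_r,
$$

with equality throughout exactly when $v=u_\lambda$. So the minimum over $v$ equals $\Phi_r(\lambda)$ and is attained only at $u_\lambda$.

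Consequently, $v$ minimizes $J_r$ exactly when some pair $(v,\lambda)$ minimizes $G$. This happens exactly when $v=u_\lambda$ for a minimizer $\lambda$ of $\Phi_r$.

**Attainment.** The continuous function $F$ equals $e^{-\Phi_r/\alpha}$ on $(\ell_\star,\infty)$, vanishes elsewhere, and tends to zero at $+\infty$. So $\Phi_r$ has a minimizer exactly when $F$ has a maximizer. Any maximizer $b$ satisfies (6).

Conversely, let $b$ satisfy (6). Either $b$ is a maximizer, or some $b'$ has $F(b')>F(b)\ge T$. In the second case, $\{F\ge F(b')\}$ is compact and contains a maximizer. ∎

## S5 Proof of Theorem 5

**Reduction to one equation.** By Proposition 3 and Theorem 1, a density $u$ is a finite solution exactly when $\ell u$ is integrable and (S6) holds for some $\tau$. Such a solution is unique. Condition (S6) forces $\ell>\tau$ a.e., and hence

$$
-\infty<\tau\le\ell_\star,\qquad C_{k+1}(\tau)<\infty,\qquad u=w_\tau.
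$$

Now take any real $\tau\le\ell_\star$ with $C_{k+1}(\tau)<\infty$. Since $k/(k+1)=r$, Jensen's inequality gives $C_k\le C_{k+1}^{\,r}$. Therefore

$$
\int(\ell-\tau)w_\tau\,dP=R(\tau)\le C_{k+1}(\tau)^{r-1}<\infty,\tag{S7}
$$

and $\ell w_\tau$ is integrable. Moreover, $w_\tau^{r-1}=\kappa(\ell-\tau)$ for a constant $\kappa>0$. Multiplying by $w_\tau$ and integrating gives $N(w_\tau)=\kappa R(\tau)$. So $(w_\tau,\tau)$ satisfies (S6) exactly when $R(\tau)=c$.

**Solving the equation.** Assume $\ell_\star>-\infty$. On $(-\infty,\ell_\star)$ the moments are finite, and $C_j'=jC_{j+1}$ by dominated convergence. The Cauchy–Schwarz inequality gives

$$
R'=k-(k+1)\frac{C_kC_{k+2}}{C_{k+1}^2}\le-1.
$$

Thus $\rho_r$ exists in $[0,\infty)$, and $R$ maps $(-\infty,\ell_\star)$ bijectively onto $(\rho_r,\infty)$.

At the endpoint, monotone convergence gives $C_j(\tau)\uparrow C_j(\ell_\star)$. If $C_{k+1}(\ell_\star)=\infty$, the endpoint is not admissible, and (S7) gives $\rho_r=0<c$. Otherwise $P(\ell=\ell_\star)=0$ and $R(\ell_\star)=\rho_r$.

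Hence $R(\tau)=c$ has exactly one admissible root when $c>\rho_r$, and that root lies below $\ell_\star$. When $c=\rho_r$, we must have $C_{k+1}(\ell_\star)<\infty$, and the only root is $\ell_\star$. When $c<\rho_r$, there is no root. ∎

## References

Alquier, P. (2021). Non-exponentially weighted aggregation: regret bounds for unbounded loss functions. *Proceedings of the 38th International Conference on Machine Learning*.

Aumann, R. J. and Perles, M. (1965). A variational problem arising in economics. *Journal of Mathematical Analysis and Applications*, 11, 488–503.

Bissiri, P. G., Holmes, C. C., and Walker, S. G. (2016). A general framework for updating belief distributions. *Journal of the Royal Statistical Society, Series B*, 78, 1103–1130.

Bourass, A. and Giner, E. (2001). Kuhn–Tucker conditions and integral functionals. *Journal of Convex Analysis*, 8, 533–553.

Csiszár, I. and Matúš, F. (2012). Generalized minimizers of convex integral functionals, Bregman distance, Pythagorean identities. *Kybernetika*, 48, 637–689. arXiv:1202.0666.

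Daunas, F., Esnaola, I., Perlaza, S. M., and Poor, H. V. (2026). Empirical risk minimization with $f$-divergence regularization. arXiv:2601.13191.

Knoblauch, J., Jewson, J., and Damoulas, T. (2022). An optimization-centric view on Bayes' rule: reviewing and generalizing variational inference. *Journal of Machine Learning Research*, 23(132), 1–109.

Luenberger, D. G. (1969). *Optimization by Vector Space Methods*. Wiley.

Rockafellar, R. T. (1968). Integrals which are convex functionals. *Pacific Journal of Mathematics*, 24, 525–539.

Stromquist, W. R. and Stone, L. D. (1981). Constrained optimization of functionals with search theory applications. *Mathematics of Operations Research*, 6, 518–529.

Wagner, D. H. and Stone, L. D. (1974). Necessity and existence results on constrained optimization of separable functionals by a multiplier rule. *SIAM Journal on Control*, 12, 356–372.

Westerhout, J. and Nguyen, H. D. (2026). Exact solutions to unrestricted generalized variational inference problems. arXiv:2606.25492.

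Zălinescu, C. (2017). On Lagrange multipliers in convex entropy minimization. arXiv:1708.08302.
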